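\documentclass[a4paper,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Entropy of attractors for reaction-diffusion equations
in unbounded domains via Gaussian correlation sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the estimate of Grasselli, Pra\v z\'ak and Schimperna
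for the Kolmogorov $\eps$-entropy of the attractor of a quasilinear
reaction-diffusion equation on $\RR^d$. The proof integrates one scalar
differential inequality for a Gaussian sum over pairs of solutions. It uses no
higher regularity, no compact embedding and no iteration of coverings. It also
yields the existence of the attractor and removes the restriction $d\le3$.
\end{abstract}

\medskip

\noindent
{\bf AMS (MOS) subject classification:}~~35B41, 35K57, 37L30.

\section{Introduction}

A dissipative reaction-diffusion equation in a bounded domain typically has a
global attractor of finite fractal dimension. On the whole space the attractor is
in general only locally compact, and its dimension may be infinite \cite{BV}.
Its size is then measured by restricting it to a ball of radius $R$ and
estimating Kolmogorov's $\eps$-entropy. Collet and Eckmann \cite{CE} bounded the
entropy per unit volume for the complex Ginzburg-Landau equation. For semilinear
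reaction-diffusion systems, Zelik \cite{Ze01,Ze03} obtained bounds of the order
\begin{equation}\label{order}
 \Big(R+\ln\frac1\eps\Big)^d\ln\frac1\eps
\end{equation}
and studied their sharpness. Grasselli, Pra\v z\'ak and Schimperna
\cite[Theorem~5.1]{GPS} proved such a bound, when $d\le3$, for the equation
\begin{equation}\label{eq}
 \partial_tu-\dive a(\nabla u)+f(u)+h(x,\nabla u)=g
 \qquad\text{in }\RR^d\times(0,\infty),
\end{equation}
with nonsmooth nonlinearities and data that are only uniformly locally square
integrable.

Their proof follows the method of short trajectories \cite{MP}. The dynamics is
lifted to weighted uniformly local spaces of functions of $x$ and $t$. A localized
Aubin-Lions lemma then gives a recursion between covering numbers at consecutive
dyadic scales. To apply that lemma one must estimate the time derivative of the
difference of two solutions. This in turn requires an $L^q$ bootstrap, and these
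two steps are where $d\le3$ is used.

Two recent papers on bounded domains address the time derivative. Pra\v z\'ak,
Priyasad and Zelina \cite{PPZ} control it through an $L^1$ estimate. Kasyanov
\cite{Ka}, whose hypotheses are the closest to those used below, showed that it
can be avoided altogether: the energy inequality for differences suffices. He
selects a time at which half of a separated family of solutions lies in a ball of
the energy space, covers this ball, and iterates over dyadic scales. His theorem
requires the energy space to be compactly embedded, which fails in our setting.

Here we dispense with the covering recursion as well. Given $N$ solutions in an
absorbing set, we consider
\[
 \Phi(t)=\frac1{N^2}\sum_{i,j=1}^N\exp\big(-e^t\|u_i(t)-u_j(t)\|^2\big),
\]
where $\|\cdot\|$ is an exponentially weighted $L^2$ norm. The energy,
Poincar\'e and Cauchy-Schwarz inequalities give
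$\Phi'\ge-c(1+t)^d\,\Phi$, with $c$ independent of $N$. If the solutions are well
separated at time $T$, then essentially only the diagonal terms survive in
$\Phi(T)$, and these add up to $1/N$. Hence $\ln N\le cT^{d+1}$. Both the
existence of the attractor and the bound \eqref{order} follow in a few lines, in
every dimension.

The ingredients have a history. The setting and the weighted energy estimates are
those of \cite{GPS}, following \cite{BV,Ze01}. Correlation sums were introduced by
Grassberger and Procaccia \cite{GP}, and their Gaussian version by Diks \cite{Di},
to estimate dimensions from data. Up to an additive constant, $-\ln\Phi$ is the
R\'enyi entropy of order two of a Gaussian mixture; see \cite{AAL} for the behavior
of such entropies under contractions. Lemma~\ref{gauss} is a form of the classical
positive definiteness of the Gaussian kernel \cite{Sc}. Averages over small cubes
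are familiar from the theory of determining volume elements \cite{JT}, and
subadditivity of the entropy in space is used in \cite{CE}. What appears to be new
is the differential inequality for $\Phi$ and its use in place of iterated
coverings.

Section~\ref{secspaces} fixes the notation and proves two elementary inequalities.
Section~\ref{secwell} derives well-posedness from textbook results, so that no
statement of \cite{GPS} is needed. The estimate of $\Phi$ and the construction of
the attractor occupy Section~\ref{secattr}. The entropy bound is proved in
Section~\ref{secentropy}.

\section{Functional spaces}
\label{secspaces}

The dimension $d\ge1$ is arbitrary, and $B_r(y)$ denotes a ball in $\RR^d$.
Integrals are over $\RR^d$ unless otherwise indicated. The letter $c$ stands for
positive constants that depend only on $d$ and on the data $a,f,h,g$.

\subsection{Weighted Sobolev spaces}

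For $y\in\RR^d$ let
\[
 \rho_y(x):=e^{-|x-y|},\qquad (u,v)_y:=\int uv\,\rho_y\,dx,\qquad
 \|u\|_y^2:=(u,u)_y .
\]
Then $|\nabla\rho_y|=\rho_y$ a.e., and $\int\rho_y\,dx$ is finite and independent
of $y$. With $p>2$ the growth exponent of $f$, we put
\[
 H:=L^2(\rho_0\,dx),\quad V:=\{u\in H:\nabla u\in H^d\},\quad
 Z:=L^p(\rho_0\,dx),\quad X:=V\cap Z.
\]
These spaces are separable, reflexive and continuously embedded in $H$, and
$C_c^\infty(\RR^d)$ is dense in each. Replacing $\rho_0$ by $\rho_y$ gives
equivalent norms. Convergence in $H$ implies convergence in $L^2_{\loc}$.

\subsection{Uniformly bounded spaces}

As in \cite{GPS}, let $C_k$ run through the closed unit cubes with centers in
$(\ZZ/2)^d$. For $\cO\subset\RR^d$ define the seminorm
\[
 \|u\|_{L^2_b(\cO)}:=\sup\big\{\|u\|_{L^2(C_k)}:C_k\cap\cO\ne\emptyset\big\}.
\]
For $\cO=\RR^d$ this is the norm of the uniformly local space $L^2_b$. We have
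\begin{equation}\label{norms}
 \|u\|_{L^2_b(B_r(y))}^2\le e^{r+\sqrt d}\,\|u\|_y^2,
 \qquad \|u\|_y\le c\,\|u\|_{L^2_b}.
\end{equation}
Indeed, $\rho_y\ge e^{-r-\sqrt d}$ on every $C_k$ that meets $B_r(y)$, and
$\sum_k\max_{C_k}\rho_y\le c$. In particular, $\sup_y\|\cdot\|_y$ is an equivalent
norm on $L^2_b$.

The $\eps$-entropy $\HH_\eps(E,L^2_b(\cO))$ of a set $E$ is the natural logarithm
of the least number of $\eps$-balls of this seminorm needed to cover $E$.

\subsection{Some auxiliary results}

The point of the first lemma is that its constant depends neither on the number of
points nor on the dimension of the space.

\begin{lemma}\label{gauss}
Let $z_1,\dots,z_N$ and $\varphi$ belong to a real Hilbert space, with
$\|\varphi\|=1$. Then
\[
 \sum_{i,j}(z_i-z_j,\varphi)^2\,e^{-\|z_i-z_j\|^2}
 \le\frac12\sum_{i,j}e^{-\|z_i-z_j\|^2}.
\]
\end{lemma}

\begin{proof}
Passing to the span of these vectors, we may assume that the space is $\RR^n$.
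Let $G(\xi):=\sum_ie^{-2\|\xi-z_i\|^2}$. Completing the square gives, for
$s\in\RR$,
\[
 \int_{\RR^n}G(\xi)\,G(\xi+s\varphi)\,d\xi
 =\Big(\frac\pi4\Big)^{n/2}\sum_{i,j}e^{-\|z_i-z_j+s\varphi\|^2}.
\]
By the Cauchy-Schwarz inequality, the left-hand side is largest at $s=0$. So the
second derivative of the right-hand side at $s=0$ is nonpositive, that is,
\[
 \sum_{i,j}\big(4(z_i-z_j,\varphi)^2-2\big)\,e^{-\|z_i-z_j\|^2}\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{poincare}
For every $y\in\RR^d$ and $\ell\in(0,1]$ there are functions $\varphi_m$,
$m\in\ZZ^d$, with $\|\varphi_m\|_y=1$, such that
\begin{align}
 \|w\|_y^2&\le\sum_m(w,\varphi_m)_y^2+e^{\sqrt d}\ell^2\|\nabla w\|_y^2
 &&\text{for }w\in V,\label{poin}\\
 (w,\varphi_m)_y^2&\le c\,e^{-\ell|m|}\|w\|_{L^2_b}^2
 &&\text{for }w\in L^2_b.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Tile $\RR^d$ by the cubes $Q_m$ of side $\ell$ centered at $y+\ell m$, and let
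$\varphi_m:=\mathbf 1_{Q_m}/\|\mathbf 1_{Q_m}\|_y$. On $Q_m$ the weight $\rho_y$
varies by a factor of at most $e^{\sqrt d}$. Hence Poincar\'e's inequality on a
cube gives
\[
 \int_{Q_m}|w|^2\rho_y\,dx-(w,\varphi_m)_y^2
 =\min_{s\in\RR}\int_{Q_m}|w-s|^2\rho_y\,dx
 \le e^{\sqrt d}\ell^2\int_{Q_m}|\nabla w|^2\rho_y\,dx .
\]
Summing over $m$ proves \eqref{poin}. For \eqref{tail}, note that
$(w,\varphi_m)_y^2\le\int_{Q_m}|w|^2\rho_y\,dx$ and that
$\rho_y\le e^{\sqrt d-\ell|m|}$ on $Q_m$.
\end{proof}

\section{Well-posedness}
\label{secwell}

We assume that $g\in L^2_b$, that $f$ is continuous, that $h$ is measurable in
$x$, and that $a(0)=0$. Moreover, for some $\kappa,M>0$ and $p>2$,
\begin{gather}
 (a(\xi)-a(\eta))\cdot(\xi-\eta)\ge\kappa|\xi-\eta|^2,\qquad
 |a(\xi)-a(\eta)|\le M|\xi-\eta|,\label{hpa}\\
 (f(r)-f(s))(r-s)\ge-M|r-s|^2,\label{hpf1}\\
 f(r)r\ge\kappa|r|^p-M,\qquad |f(r)|\le M(1+|r|^{p-1}),\label{hpf2}\\
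 |h(x,\xi)-h(x,\eta)|\le M|\xi-\eta|,\qquad |h(x,0)|\le M,\label{hph}
\end{gather}
for all $\xi,\eta\in\RR^d$, $r,s\in\RR$ and a.e.\ $x$. These conditions follow from
those of \cite[Section~3]{GPS}, where the Lipschitz constant of $h$ is likewise
taken to be independent of $x$. Two further hypotheses made there are not needed:
the convexity of $\xi\mapsto a(\xi)\cdot\xi$ and the local Lipschitz bound on $f$.

A \emph{solution} is a function $u$ that satisfies \eqref{eq} in the sense of
distributions and belongs to
$C([0,T];H)\cap L^2(0,T;V)\cap L^p(0,T;Z)$ for every $T>0$. Define
$A_y:X\to X'$ by
\[
 \langle A_yu,z\rangle:=\int\Big[a(\nabla u)\cdot\nabla(\rho_yz)
 +\big(f(u)+h(x,\nabla u)-g\big)\rho_yz\Big]dx .
\]
The compactly supported Lipschitz functions are dense in $X$, and multiplication
by $\rho_y$ maps this class onto itself. So, for any fixed $y$ and for $u$ with the
above regularity, \eqref{eq} is equivalent to
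\begin{equation}\label{weak}
 \partial_tu+A_yu=0\qquad\text{in }L^2(0,T;V')+L^{p'}(0,T;Z'),
\end{equation}
where $H$ is identified with its dual through $(\cdot,\cdot)_y$. Our solutions are
therefore exactly those of \cite{GPS}.

We use three standard facts.
\begin{itemize}
\item[(F1)] If $w\in L^2(0,T;V)\cap L^p(0,T;Z)$ and
$\partial_tw\in L^2(0,T;V')+L^{p'}(0,T;Z')$, then $\|w\|_y^2$ is absolutely
continuous, with derivative $2\langle\partial_tw,w\rangle$
\cite[Section~II.1]{CV}.
\item[(F2)] (Minty-Browder) A continuous, bounded, monotone and coercive operator
from a separable reflexive Banach space to its dual is onto
\cite[Section~II.2]{Sh}.
\item[(F3)] (Kato) Let $\lambda\ge0$ and let $A+\lambda I$ be maximal monotone in a
Hilbert space, with domain $D$. For each $u_0\in D$ there is a locally Lipschitz
$u:[0,\infty)\to D$ with $u(0)=u_0$ and $u'+Au=0$ a.e.\ \cite[Section~IV.4]{Sh}.
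\end{itemize}

\begin{theorem}\label{well}
For every $u_0\in L^2_b$ there is a unique solution with $u(0)=u_0$. There are
constants $K,\lambda>0$ such that, for all $y\in\RR^d$, every solution $u$ and every
difference $w$ of two solutions satisfy
\begin{align}
 &\|u(t)\|_y^2\le e^{-t}\|u(0)\|_y^2+K(1-e^{-t})
 &&\text{for all }t\ge0,\label{diss}\\
 &\ddt\|w\|_y^2+\kappa\|\nabla w\|_y^2\le2\lambda\|w\|_y^2
 &&\text{for a.e.\ }t>0.\label{diff}
\end{align}
\end{theorem}

\begin{proof}
STEP 1. Let $u,v\in X$, $w=u-v$ and $\lambda:=M+2M^2/\kappa$. By \eqref{hpa},
\eqref{hpf1}, \eqref{hph} and Young's inequality,
\begin{equation}\label{mono}
\begin{aligned}
 \langle A_yu-A_yv,w\rangle
 &\ge\kappa\|\nabla w\|_y^2-2M\|\nabla w\|_y\|w\|_y-M\|w\|_y^2\\
 &\ge\frac\kappa2\|\nabla w\|_y^2-\lambda\|w\|_y^2 .
\end{aligned}
\end{equation}
In the same way, using \eqref{hpf2}, then $p>2$ and $\|g\|_y\le c$,
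\begin{equation}\label{coer}
\begin{aligned}
 \langle A_yu,u\rangle
 &\ge\frac\kappa2\|\nabla u\|_y^2
 +\int\big(\kappa|u|^p-M-\lambda|u|^2-(M+|g|)|u|\big)\rho_y\,dx\\
 &\ge\frac\kappa2\|\nabla u\|_y^2+\frac\kappa2\int|u|^p\rho_y\,dx
 +\frac12\|u\|_y^2-\frac K2,
\end{aligned}
\end{equation}
with $K$ independent of $y$. Together with \eqref{weak} and (F1), these
inequalities give \eqref{diff} and $\ddt\|u\|_y^2+\|u\|_y^2\le K$. Uniqueness and
\eqref{diss} follow by Gronwall's lemma.

\smallskip\noindent
STEP 2. To prove existence, take $y=0$. The operator $A_0+(\lambda+1)I:X\to X'$ is
continuous and bounded by the growth conditions, monotone by \eqref{mono}, and
coercive by \eqref{coer}. By (F2) its range contains $H$. Thus $A_0+\lambda I$, with
domain $D:=\{u\in X:A_0u\in H\}$, is maximal monotone in $H$. If
$u\in C_c^\infty$, then $a(\nabla u)$ is Lipschitz with compact support, so
$u\in D$. Hence $D$ is dense in $H$.

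Choose $u_{0,n}\in D$ converging to $u_0$ in $H$, and let $u_n$ be given by (F3).
By \eqref{coer}, \eqref{mono} and Gronwall's lemma, $(u_n)$ is bounded in
$L^p(0,T;Z)$ and is a Cauchy sequence in $C([0,T];H)\cap L^2(0,T;V)$. Call its limit
$u$. The terms $a(\nabla u_n)$ and $h(\cdot,\nabla u_n)$ converge strongly, since
$a$ and $h$ are Lipschitz. Along a subsequence, $f(u_n)\to f(u)$ a.e., hence weakly
in $L^{p'}(\rho_0\,dx\,dt)$, where this sequence is bounded. Therefore $u$ is a
solution.
\end{proof}

\section{Global attractor}
\label{secattr}

By Theorem~\ref{well} and \eqref{norms}, the maps $S(t):u_0\mapsto u(t)$ form a
semigroup on $L^2_b$, and each of them is Lipschitz in the norm of $H$. The set
\[
 \cB:=\big\{u\in H:\|u\|_y^2\le K+1\text{ for all }y\in\RR^d\big\}
\]
is closed in $H$ and bounded in $L^2_b$. By \eqref{diss}, it is positively
invariant and absorbs the bounded subsets of $L^2_b$.

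The next estimate is the core of the paper. The equation enters its proof only
through \eqref{diff} and the properties of $\cB$ just listed.

\begin{proposition}\label{key}
There is $\gamma>0$ such that, for all $y\in\RR^d$, $N\ge1$, $t\ge0$ and all
solutions $u_1,\dots,u_N$ starting in $\cB$,
\[
 \Phi(t):=\frac1{N^2}\sum_{i,j=1}^N\exp\big(-e^t\|u_i(t)-u_j(t)\|_y^2\big)
 \ge\exp\big(-\gamma(1+t)^{d+1}\big).
\]
\end{proposition}

\begin{proof}
Put $\Lambda:=2\lambda+1$, fix $\ell\in(0,1]$ with
$\Lambda e^{\sqrt d}\ell^2\le\kappa$, and take $\varphi_m$ from
Lemma~\ref{poincare}. Let $z_i:=e^{t/2}u_i$ and $w_{ij}:=z_i-z_j$. By \eqref{diff}
and \eqref{poin},
\[
 \ddt\|w_{ij}\|_y^2\le\Lambda\|w_{ij}\|_y^2-\kappa\|\nabla w_{ij}\|_y^2
 \le\Lambda\sum_m(w_{ij},\varphi_m)_y^2 .
\]
The function $\Phi$ is positive and locally absolutely continuous, and so for
a.e.\ $t$
\[
 -\Phi'\le\Lambda\sum_m\Phi_m,\qquad\text{where}\quad
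 \Phi_m:=\frac1{N^2}\sum_{i,j}(w_{ij},\varphi_m)_y^2\,e^{-\|w_{ij}\|_y^2}.
\]
Each $\Phi_m$ obeys two bounds:
\[
 \Phi_m\le\tfrac12\,\Phi,\qquad \Phi_m\le c\,e^{t-\ell|m|}\,\Phi .
\]
The first is Lemma~\ref{gauss}. The second follows from \eqref{tail}, because
$u_i(t)\in\cB$. We use the first for the indices with $\ell|m|\le2t$, of which there
are at most $c(1+t)^d$. For the other indices the second gives
$\Phi_m\le ce^{-\ell|m|/2}\Phi$, which is summable in $m$. Thus
\[
 -\Phi'\le c\,(1+t)^d\,\Phi .
\]
Since $\Phi(0)\ge e^{-4(K+1)}$, integration proves the claim.
\end{proof}

\begin{corollary}\label{count}
There is $T_0>0$ such that, for all $T\ge T_0$ and $y\in\RR^d$, the set $S(T)\cB$ is
covered by at most $2\exp\big(\gamma(1+T)^{d+1}\big)$ balls of radius $e^{-T/4}$ in
the norm $\|\cdot\|_y$.
\end{corollary}

\begin{proof}
Let $u_1(T),\dots,u_N(T)$ be points of $S(T)\cB$ with mutual distances at least
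$e^{-T/4}$. Separating the terms with $i=j$ from the others, we find
\[
 \exp\big(-\gamma(1+T)^{d+1}\big)\le\Phi(T)\le\frac1N+\exp\big(-e^{T/2}\big).
\]
For $T\ge T_0(\gamma,d)$ the last term is at most half of the left-hand side, and
then $N\le2\exp\big(\gamma(1+T)^{d+1}\big)$. A maximal family of such points
provides the centers of the covering.
\end{proof}

An \emph{$(L^2_b,L^2_{\loc})$-attractor} is a bounded set $\cA\subset L^2_b$ that
is compact in $L^2_{\loc}$, satisfies $S(t)\cA=\cA$ for all $t\ge0$, and attracts
every bounded subset of $L^2_b$ in the topology of $L^2_{\loc}$.

\begin{theorem}\label{attr}
The semigroup $S(t)$ has exactly one $(L^2_b,L^2_{\loc})$-attractor $\cA$, and
$\cA\subset S(T)\cB$ for every $T\ge0$.
\end{theorem}

\begin{proof}
Let $\cB_T\subset\cB$ be the closure of $S(T)\cB$ in $H$. These sets decrease as $T$
grows; put $\cA:=\bigcap_T\cB_T$. By Corollary~\ref{count}, every sequence
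$v_n\in\cB_{t_n}$ with $t_n\to\infty$ is totally bounded in $H$. It therefore has a
subsequence converging to a point of $\cA$. Hence $\cA$ is nonempty, compact and
attracts $\cB$, in $H$ and thus also in $L^2_{\loc}$. As $\cB$ is absorbing, $\cA$
attracts every bounded set.

Continuity gives $S(t)\cA\subset\cA$. Conversely, any $v\in\cA$ is the limit of a
sequence $S(t)S(n)b_n$ with $b_n\in\cB$. A subsequence of $S(n)b_n$ converges to
some $v'\in\cA$, and $v=S(t)v'$. So $\cA=S(t)\cA\subset S(t)\cB$.

Finally, let $\cA'$ be another attractor. Being bounded and invariant, it lies in
$\cB$, hence in every $\cB_T$, hence in $\cA$. Being closed and attracting the
bounded invariant set $\cA$, it also contains $\cA$.
\end{proof}

In particular, under the hypotheses of \cite{GPS}, $\cA$ is the attractor
constructed there.

\section{Entropy estimates}
\label{secentropy}

We can now prove the main result. For $d\le3$ it gives
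\cite[Theorem~5.1]{GPS}, with the constant $c_1$ of that statement equal to $1$.

\begin{theorem}\label{main}
Let $d\ge1$ and let the assumptions of Section~\ref{secwell} hold. There are
$c_0,\eps_0>0$ such that, for all $x_0\in\RR^d$, $R\ge1$ and $\eps\in(0,\eps_0)$,
\[
 \HH_\eps\big(\cA,L^2_b(B_R(x_0))\big)
 \le c_0\Big(R+\ln\frac1\eps\Big)^d\ln\frac1\eps .
\]
\end{theorem}

\begin{proof}
Write $L:=\ln(1/\eps)$. Choose $\eps_0$ so small that $\eps<\eps_0$ implies $L\ge1$,
$8L\ge T_0$ and $2e^{\sqrt d/2}\eps^{1/2}<1$.

Fix $y\in\RR^d$ and apply Corollary~\ref{count} with $T=8L$. Since
$\cA\subset S(T)\cB$, we obtain a partition of $\cA$ into at most $\exp(cL^{d+1})$
sets of diameter at most $2\eps^2$ in the norm $\|\cdot\|_y$. By \eqref{norms}, their
diameters in $L^2_b(B_L(y))$ are at most
\[
 2\eps^2e^{(L+\sqrt d)/2}=2e^{\sqrt d/2}\eps^{3/2}<\eps .
\]

Now cover $B_R(x_0)$ by balls $B_L(y_1),\dots,B_L(y_n)$ with $n\le c(1+R/L)^d$, and
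take the common refinement of the $n$ corresponding partitions. It has at most
$\exp(cnL^{d+1})$ members. Every cube $C_k$ that meets $B_R(x_0)$ meets some
$B_L(y_j)$, so each member has diameter less than $\eps$ in $L^2_b(B_R(x_0))$. It is
therefore contained in the $\eps$-ball around any of its points. Consequently
\[
 \HH_\eps\big(\cA,L^2_b(B_R(x_0))\big)\le c\,nL^{d+1}\le c_0(R+L)^dL .\qedhere
\]
\end{proof}

\begin{remark}
The proofs apply to systems, with $u$ taking values in $\RR^k$, if the products in
\eqref{hpa}--\eqref{hph} are read as scalar products. The only change is that
Lemma~\ref{poincare} uses $k$ functions for each cube, one for each component.
Thus Theorem~\ref{main} holds for systems in which both $a$ and $h$ are nonlinear.
The extension indicated in \cite[Remark~5.5]{GPS} requires the diffusion operator
to be the vector Laplacian.
\end{remark}

\end{document}
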